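\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{rules}[theorem]{Rule}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\et}[1]{\tilde{e}_{#1}}
\newcommand{\ft}[1]{\tilde{f}_{#1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}

\title{A short proof of the insertion rule for combinatorial
$R$ matrices : $B^{(1)}_n$, $D^{(1)}_n$, $A^{(2)}_{2n}$ and
$D^{(2)}_{n+1}$ cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hatayama, Kuniba, Okado and Takagi expressed the combinatorial $R$ matrix
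of the one-row crystals of types $B^{(1)}_n$, $D^{(1)}_n$, $A^{(2)}_{2n}$
and $D^{(2)}_{n+1}$ by column insertion. We give a short proof of their
theorem. It needs no bumping lemma, no general theory of insertion, and no
prior knowledge of type $C^{(1)}_n$, which comes out as a by-product.
\end{abstract}

\section{Introduction}\label{sec:intro}

At $q=0$ the $R$ matrix of a quantum affine algebra reduces to two pieces of
data, a crystal isomorphism $\iota:B\ot B'\to B'\ot B$ and an integer valued
energy function $H$ on $B\ot B'$. Together they are called the combinatorial
$R$ matrix. They govern the path realization of highest weight crystals
\cite{KMN} and, in type $A$, the charge statistic \cite{NY}.

For the crystals $B_l$ of Kang, Kashiwara and Misra \cite{KKM}, both can be
computed by inserting one row into another and bumping a row out again.
Hatayama, Kuniba, Okado and Takagi showed this for $C^{(1)}_n$ and
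$A^{(2)}_{2n-1}$ in \cite{HKOT1}, and for the four types of our title in
\cite{HKOT2}. Their proof for $B^{(1)}_n$ and $D^{(1)}_n$ starts from Baker's
theorem that insertion, sliding included, is a crystal morphism (\cite{B} and
its orthogonal sequel quoted in \cite{HKOT2}). To this it adds, for each type,
a bound on the number of rows, two lemmas on bumping routes proved by case
analysis, and a string of Kashiwara operators along which the energy is
followed. The other two types are reduced to the main theorem of \cite{HKOT1}.

Our aim is to prove the result of \cite{HKOT2} in full without any of these
steps. Three observations take their place.
\begin{enumerate}
\item Every elementary move of the algorithm is an isomorphism of classical
crystals. Hence the whole run, inverse insertions included, is the same on all
elements of a classical component. It is enough to watch one run, in which only
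the letters $1$ and $2$ occur.
\item Let $\sigma$ be the symmetry that exchanges the Dynkin nodes $0$ and $1$.
Then $H-H\circ\sigma$ is a difference of weights, and $\sigma$ sends all
highest elements into a single classical component. This determines $H$.
\item The rule for $A^{(2)}_{2n}$ and $D^{(2)}_{n+1}$ removes two kinds of
pairs of letters. Inside type $A^{(2)}_{2n+1}$ the first kind is a trivial
tensor factor, and the second is its conjugate by $\sigma$.
\end{enumerate}
We quote only the description of the crystals and the general facts of
Section~\ref{sec:crystals}, which \cite{HKOT2} also takes for granted.

Several ingredients are borrowed. The passage to highest elements and the
doubling of letters come from \cite{HKOT2}. That three-letter relations are
crystal isomorphisms, and that recording tableaux are constant on components,
are basic ideas of the plactic theory \cite{LLT,B,L1,L2}. In particular
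Lemma~\ref{lem:xi} is known, and we prove it only to be self-contained.
Fixed points of $\sigma$ are used in \cite{FOS} for crystals and in
\cite{KOTY2,KNO} for birational $R$ maps. Lemma~\ref{lem:omega} is an instance
of the virtual crystal argument \cite{OSS}. Our identity for $H-H\circ\sigma$
is implicit, for $D^{(1)}_n$, in the birational formulas of \cite{KOTY1}, and
it has a relative in \cite{LOS} for the automorphism $i\mapsto n-i$.
Descriptions of $\iota$ or $H$ that do not use insertion are given in
\cite{KOTY1,OS} and, for the energy on $B_l\ot B_l$, in \cite{Han}.

Section~\ref{sec:crystals} fixes conventions. Section~\ref{sec:bd} treats
$B^{(1)}_n$, $D^{(1)}_n$ and $A^{(2)}_{2n-1}$ together, and
Section~\ref{sec:tw} deduces the cases $A^{(2)}_{2n}$ and $D^{(2)}_{n+1}$.
Theorems~\ref{th:bd} and~\ref{th:tw} contain the main theorems of Sections~4.5
and~3.4 of \cite{HKOT2}, respectively.

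\section{\mathversion{bold}Crystals and the combinatorial $R$ matrix}
\label{sec:crystals}

We regard the Kashiwara operators $\et{i},\ft{i}$ $(0\le i\le n)$ as mutually
inverse partial maps, with an arrow of color $i$ from $b$ to $\ft{i}b$.
The number of times they can be applied to $b$ is $\veps_i(b)$ and
$\vphi_i(b)$, respectively. On $b_1\ot b_2$ the operator $\et{i}$ acts on the
left factor if $\vphi_i(b_1)\ge\veps_i(b_2)$, and on the right factor
otherwise. In particular, a tensor factor that meets no $i$-arrow can be
ignored when applying $\et{i}$ or $\ft{i}$.

The word \emph{classical} refers to the colors $i\ne0$. An element is
\emph{highest} if $\veps_i=0$ for all $i\neq0$. Thus $b_1\ot b_2$ is highest if
and only if $b_1$ is highest and $\veps_i(b_2)\le\vphi_i(b_1)$ for $i\ne0$.
Each classical component has exactly one highest element, whose weight
determines the component up to a unique isomorphism.

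For the crystals $B_l$ considered below we use the following standard facts
(\cite{KMN,KKM}; see also \cite[Sections 2.3, 2.4]{SS}). The crystal
$B_l\ot B_k$ is connected. There is an isomorphism
$\iota:B_l\ot B_k\to B_k\ot B_l$. There is an \emph{energy function} $H$ on
$B_l\ot B_k$, that is, a function constant on classical components with
\begin{equation}\label{eq:H}
H(\et{0}b)-H(b)=
\begin{cases}
1&\text{if $\et{0}$ acts on the left in both $b$ and $\iota(b)$},\\
-1&\text{if $\et{0}$ acts on the right in both $b$ and $\iota(b)$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
By connectedness it is unique up to an additive constant.

\section{\mathversion{bold}$U'_q(B^{(1)}_n)$, $U'_q(D^{(1)}_n)$ and
$U'_q(A^{(2)}_{2n-1})$ crystal cases}\label{sec:bd}

\subsection{Definitions}

The classical types are $B_n$, $D_n$ and $C_n$, respectively. The alphabet of
type $C_n$ is
\[
1<2<\cdots<n<\bar n<\cdots<\bar2<\bar1 .
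\]
Type $B_n$ has one more letter, with $n<\circ<\bar n$. In type $D_n$ the
letters $n$ and $\bar n$ are incomparable. The bar is an involution fixing
$\circ$. We write $\alpha\preceq\beta$ if $\alpha\le\beta$ and
$(\alpha,\beta)\ne(\circ,\circ)$.

The letters form the classical crystal $V$ of the vector representation. Its
arrows of color $i<n$ are $i\to i+1$ and $\ol{i+1}\to\bar i$. Those of color
$n$ are
\[
n\to\circ\to\bar n\quad(B_n),\qquad n\to\bar n\quad(C_n),\qquad
n-1\to\bar n,\ \ n\to\ol{n-1}\quad(D_n).
\]
Elements of $V^{\ot l}$ are written as words. The word $1\bar1$ is an isolated
vertex of $V^{\ot2}$.

A \emph{row} is a word $\alpha_l\cdots\alpha_1$ with
$\alpha_1\preceq\cdots\preceq\alpha_l$, that is, a one-row tableau \emph{read
from right to left}. The rows of length $l\ge0$ form the classical component
$B_l$ of $1^l$ in $V^{\ot l}$ \cite{KN}. Let $\sigma$ be the involution of
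$B_l$ that exchanges the number of $1$'s with the number of $\bar1$'s. The
affine structure of \cite{KKM} is
\[
\et{0}=\sigma\et{1}\sigma .
\]
Since $1$ and $\bar1$ meet no arrow of color $i\ge2$, the map $\sigma$ commutes
with $\et{i}$ for $i\ge2$. We let $\sigma$ act on both factors of $B_l\ot B_k$.
It then exchanges the colors $0$ and $1$ and preserves the others.

\subsection{\mathversion{bold}Column insertion and inverse insertion for
$B_n$, $C_n$, $D_n$}

Let $\cR$ be the set of rows of length two, and let
$\cC=V^{\ot2}\setminus(\cR\cup\{1\bar1\})$ be the set of \emph{columns} of
length two. Both are classical subcrystals, and hence so are
\[
L=(\cC\ot V)\cap(V\ot\cR),\qquad L'=(\cR\ot V)\cap(V\ot\cC).
\]
Consider the following list, in which $1<x\le n$ and $\mu\in\{n,\bar n\}$.
\[
\begin{array}{lll}
\text{(a)}&\alpha\gamma\beta\mapsto\gamma\alpha\beta
 &\text{if }\beta\not\preceq\alpha,\ \beta\preceq\gamma,\
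  \gamma\ne\bar\alpha,\\[2pt]
\text{(b)}&\beta\gamma\alpha\mapsto\beta\alpha\gamma
 &\text{if }\alpha\preceq\beta,\ \gamma\not\preceq\beta,\
  \gamma\ne\bar\alpha,\\[2pt]
\text{(c)}&x\,\bar x\,\beta\mapsto\ol{x-1}\,(x-1)\,\beta
 &\text{if }x\le\beta\le\bar x,\\[2pt]
\text{(d)}&\beta\,\ol{x-1}\,(x-1)\mapsto\beta\,x\,\bar x
 &\text{if }x\le\beta\le\bar x,\\[2pt]
\text{(e)}&{\circ}\,\bar n\,n\mapsto\bar n\,n\,{\circ}
 &\text{in type }B_n,\\[2pt]
\text{(f)}&\mu\,\ol{n-1}\,(n-1)\mapsto\mu\mu\bar\mu,\quad
 \bar\mu\mu\mu\mapsto\ol{n-1}\,(n-1)\,\mu
 &\text{in type }D_n.
\end{array}
\]

\begin{lemma}[cf.\ \cite{B,L1,L2}]\label{lem:xi}
The list defines an isomorphism of classical crystals $\xi:L\to L'$.
\end{lemma}

\begin{proof}
We use induction on the rank, starting from the types $C_1$, $B_1$ and $D_2$.
In type $C_1$ the list, $L$ and $L'$ are empty. In type $B_1$ each of $L,L'$ is
a single string, and the list reads
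\[
(1{\circ}1,\ {\circ}{\circ}1,\ {\circ}\bar11,\ {\circ}\bar1{\circ},\
{\circ}\bar1\bar1)\mapsto
(11{\circ},\ {\circ}1{\circ},\ \bar11{\circ},\ \bar1{\circ}{\circ},\
\bar1{\circ}\bar1).
\]
In type $D_2$ it consists of
\[
\begin{pmatrix}
121&\bar221&\bar2\bar11&\bar2\bar1\bar2\\
122&\bar222&\bar2\bar12&\bar2\bar1\bar1
\end{pmatrix}
\mapsto
\begin{pmatrix}
112&\bar212&\bar2\bar22&\bar2\bar2\bar1\\
212&\bar112&\bar1\bar22&\bar1\bar2\bar1
\end{pmatrix},
\]
where $1$-strings are vertical and $2$-strings horizontal, together with the
copy obtained by exchanging $2$ with $\bar2$ and exchanging the two colors.

In higher rank the highest words of $V^{\ot2}$ are $11$, $12$ and $1\bar1$. It
follows that $121$ and $112$ are the only highest words of $L$ and $L'$,
respectively, so there is an isomorphism $\xi':L\to L'$. The letters other than
$1,\bar1$ form an alphabet of rank $n-1$; let $a,b$ range over it. Our list
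consists of the list for that alphabet and the entries
\begin{gather*}
1a1\mapsto11a,\qquad a\bar1\bar1\mapsto\bar1a\bar1,\qquad
a\bar11\mapsto a2\bar2,\qquad 2\bar2a\mapsto\bar11a,\\
1ab\mapsto a1b,\quad a\bar1b\mapsto ab\bar1\quad(ab\in\cR),\qquad
ab1\mapsto a1b,\quad a\bar1b\mapsto\bar1ab\quad(ab\notin\cR).
\end{gather*}
Every word of $L$ thus occurs once on the left, and its image is a word of $L'$
of the same weight. The factors $1$, $\bar1$ and $2\bar2$ meet no arrow of
color $i\ge2$. By this and the induction hypothesis, $\xi$ commutes with
$\et{i},\ft{i}$ for $i\ge2$.

It remains to show that $\xi'^{-1}\xi$ fixes the words of $L$ that are highest
for these colors. They are
\[
121,\ \ 122,\ \ 2c1,\ \ 2\bar21,\ \ 2c2,\ \ 2\bar11,\ \ 2\bar22,\ \
2\bar12,\ \ 2\bar1c,\ \ 2\bar1\bar2,\ \ 2\bar1\bar1,
\]
where $2\to c$ is any arrow of $V$ leaving $2$. The only two distinct words of
equal weight here are $2\bar11$ and $2\bar22$. They are separated by $\veps_1$,
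which equals $2$ on $2\bar11$ and on its image $22\bar2$, and equals $1$ on
$2\bar22$ and on its image $\bar112$. Hence $\xi=\xi'$.
\end{proof}

We write a tableau with columns $C_1,\dots,C_p$ (from left to right, each read
downwards) as the bracketed word $[C_p]\cdots[C_1]$. To \emph{insert} a letter,
put it after the last bracket and apply the following moves until no letter is
left outside the brackets.
\[
\begin{array}{lll}
\text{(M1)}&\alpha\to[\alpha]&\text{if $\alpha$ begins the word},\\
\text{(M2)}&[\alpha]\beta\to[\alpha\beta]&\text{if }\alpha\beta\in\cC,\\
\text{(M3)}&[\alpha]\beta\to\alpha[\beta]&\text{if }\alpha\beta\in\cR,\\
\text{(M4)}&[\alpha\beta]\gamma\to\alpha'[\beta'\gamma']
 &\text{if }\alpha\beta\gamma\in L\text{ and }
  \xi(\alpha\beta\gamma)=\alpha'\beta'\gamma'.
\end{array}
\]
An \emph{inverse insertion} frees the letter in a corner box by undoing (M1) or
(M2). It then undoes (M3) or (M4) until a letter comes out after the last
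bracket. At each stage at most one move applies.

These are the operations of \cite{HKOT2}. The moves (M1), (M2), (M3) are its
Cases A0, A1, B0, and (M4) collects the remaining B cases. With the relation
$\preceq$, entries (a) and (b) absorb Cases B3 and B4 of type $B$, and Cases B6
and B5 of type $D$. The C cases are the inverse moves.

\subsection{\mathversion{bold}Main theorem : $B^{(1)}_n$, $D^{(1)}_n$ and
$A^{(2)}_{2n-1}$ cases}

Define $P:B_l\ot B_k\to B_{l+1}\ot B_{k+1}$ by
\[
P(b_1\ot b_2)=b_11\ot\bar1b_2 .
\]
It inserts the isolated word $1\bar1$, so it commutes with the classical
operators. An element that is not in the image of $P$ is called
\emph{reduced}.

\begin{rules}[\cite{HKOT1,HKOT2}]\label{rule:bd}
Let $b=b_1\ot b_2\in B_l\ot B_k$. Let $z$ be the smaller of the number of $1$'s
in $b_1$ and the number of $\bar1$'s in $b_2$, and put $l'=l-z$, $k'=k-z$. Then
$b=P^zc$, where $c=c_1\ot c_2\in B_{l'}\ot B_{k'}$ is reduced.

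Insert the letters of $c_2$, largest first, into the one-row tableau $c_1$. Let
$m$ be the length of the second row of the result. Perform $l'-m$ inverse
insertions from the end of the first row, and then $m$ from the end of the
second row. If the letters $w_1,\dots,w_{l'}$ come out in this order and the
tableau $T$ remains, put
\[
\rho(c)=T\ot w_{l'}\cdots w_1 .
\]
The output is $P^z\rho(c)$.
\end{rules}

As in \cite{HKOT2}, $H$ denotes the energy function with
$H(1^l\ot\bar1^k)=0$. In the proofs we also use the energy function $h$ with
$h(1^l\ot1^k)=0$.

\begin{theorem}\label{th:bd}
For every $b\in B_l\ot B_k$ all steps of Rule~\ref{rule:bd} can be carried out,
and
\[
\iota(b)=P^z\rho(c),\qquad H(b)=2\min(l',k')-m .
\]
\end{theorem}

We first find $\iota$ and $h$ on the highest elements.

\begin{proposition}\label{pr:high}
The highest elements of $B_l\ot B_k$ are
\[
u_{m,z}=1^l\ot\bar1^z\,2^m\,1^{k-m-z}\qquad(m,z\ge0,\ m+z\le\min(l,k)),
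\]
and $\iota(u_{m,z})=1^k\ot\bar1^z\,2^m\,1^{l-m-z}$. Moreover
$\iota\sigma=\sigma\iota$ and $\iota P=P\iota$.
\end{proposition}

\begin{proof}
The element $b_1\ot b_2$ is highest if and only if $b_1=1^l$,
$\veps_1(b_2)\le l$ and $\veps_i(b_2)=0$ for $i\ge2$. The last condition forces
the first letter of $b_2$ other than $\bar1$ to be $1$ or $2$. So it says that
$b_2=\bar1^z2^m1^{k-m-z}$, and then $\veps_1(b_2)=m+z$.

The weights $(l+k-m-2z,m,0,\dots,0)$ of these elements are distinct. Hence
there is only one classical isomorphism $B_l\ot B_k\to B_k\ot B_l$, and it acts
as stated. Both $\iota$ and $\sigma\iota\sigma$ are such isomorphisms. Finally
$Pu_{m,z}=u_{m,z+1}$, so $\iota P$ and $P\iota$ agree on highest elements and
therefore everywhere.
\end{proof}

For a row $a$, let $d(a)$ be the number of $1$'s minus the number of
$\bar1$'s. If $\iota(b_1\ot b_2)=b_2'\ot b_1'$, put
\[
D(b_1\ot b_2)=d(b_1')-d(b_1).
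\]

\begin{proposition}\label{pr:energy}
We have $h\circ\sigma=h-D$ and $h(u_{m,z})=-m-2z$.
\end{proposition}

\begin{proof}
The operator $\et{0}$ lowers $d$ by one. So it adds $1$ to $D$ when it acts on
$b_1$, and adds $-1$ when it acts on $b_1'$. Thus $D(\et{0}b)-D(b)$ is exactly
the right hand side of \eqref{eq:H}. Also $D$ is constant along arrows of color
$i\ge2$. Consequently a function $G$ is an energy function if and only if
\begin{center}
$G$ is constant along arrows of color $\ne0$, and\\
$G-D$ is constant along arrows of color $\ne1$.
\end{center}
Now $\sigma$ exchanges the colors $0$ and $1$, and $D\circ\sigma=-D$ because
$\iota\sigma=\sigma\iota$. Hence $G=(h-D)\circ\sigma$, for which
$G-D=h\circ\sigma$, is an energy function. So $G-h=h\circ\sigma+D-h$ is
constant. It changes sign under $\sigma$, and is therefore zero.

The element $\sigma u_{m,z}$ is $\bar1^l$ followed by a row, so as a word it is
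a row of length $l+k$. It thus lies in the classical component of $1^l\ot1^k$,
where $h=0$. We conclude that
$h(u_{m,z})=D(u_{m,z})=(l-m-2z)-l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bd}]
The components of the $u_{m,z}$ with $z\ge1$ lie in the image of $P$. So the
reduced element $c$ lies in the component of
$u_{m,0}=1^{l'}\ot2^m1^{k'-m}$ for some $m\le\min(l',k')$.

We first run the rule on $u_{m,0}$. Let $Y(p,r)=[1]^{p-r}[12]^r$ be the tableau
with rows $1^p$ and $2^r$. The only moves needed are
\[
[12]1\to1[12],\quad [12]2\to2[12],\quad [1]1\to1[1],\quad [1]2\to[12],\quad
1\to[1].
\]
They show that inserting $1$ into $Y(p,r)$ gives $Y(p+1,r)$, and that inserting
$2$ gives $Y(p,r+1)$ if $r<p$. The run is therefore
\[
Y(l',0)\,2^m1^{k'-m}\ \xrightarrow{\ \text{insertions}\ }\ Y(l'+k'-m,m)\
\xrightarrow{\ \text{inverse insertions}\ }\ Y(k',0)\,2^m1^{l'-m}.
\]
The second row reaches length $m$, and $\rho(u_{m,0})=\iota(u_{m,0})$ by
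Proposition~\ref{pr:high}.

This run is a sequence of moves on words of length $l'+k'$. Apart from shifting
brackets, each move applies an isomorphism of classical crystals to the factor
at a fixed place, namely $\xi^{\pm1}$ or the identity of $V$, $\cC$ or $\cR$.
By the tensor product rule, the words to which such a move applies form a union
of classical components, and the move commutes with the classical operators.
So the same sequence of moves applies to every element of the component of
$u_{m,0}$, and it is the run of the rule on that element. On the whole
component, then, the rule is defined, the second row reaches length $m$, and
$\rho$ commutes with the classical operators. Hence $\rho(c)=\iota(c)$, and
$\iota(b)=P^z\iota(c)=P^z\rho(c)$.

Since $b$ lies in the component of $P^zu_{m,0}=u_{m,z}$,
Proposition~\ref{pr:energy} gives $h(b)=-m-2z$. For $1^l\ot\bar1^k$ we have
$z=\min(l,k)$ and $m=0$. Therefore
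$H(b)=2\min(l,k)-m-2z=2\min(l',k')-m$.
\end{proof}

\subsection{Example}

\begin{example}
In type $D^{(1)}_5$ take $b=\bar441\ot\bar15\in B_3\ot B_2$. Then $z=1$ and
$c=\bar44\ot5$. The runs on $c$ and on its highest element $11\ot2$ are
\[
\begin{array}{ccccccccc}
{[\bar4][4]\,5}&\to&[\bar4][45]&\to&\bar4\,[45]&\to&[\bar55]\,5&\to
 &[\bar5]\,55,\\[2pt]
{[1][1]\,2}&\to&[1][12]&\to&1\,[12]&\to&[12]\,1&\to&[1]\,21.
\end{array}
\]
Thus $m=1$, $\iota(b)=\bar51\ot\bar155$ and $H(b)=1$.
\end{example}

\section{\mathversion{bold}$U'_q(A^{(2)}_{2n})$ and $U'_q(D^{(2)}_{n+1})$
crystal cases}\label{sec:tw}

\subsection{Definitions}

Now $B_l$ is the set of rows of length \emph{at most} $l$, in the alphabet of
type $C_n$ for $A^{(2)}_{2n}$ and of type $B_n$ for $D^{(2)}_{n+1}$. Let
$x_i,\bar x_i,x_\circ$ count the letters $i,\bar i,\circ$ in a row, and let
$x_\emptyset$ be $l$ minus its length. With $(x)_+=\max(x,0)$, the crystal
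structure of \cite{KKM} is as follows.
\[
\begin{array}{l|l|l}
&\veps_i&\text{effect of $\et{i}$ when $\veps_i>0$}\\ \hline
i=0&x_\emptyset+2(x_1-\bar x_1)_+
 &\text{delete a $1$ if $x_1>\bar x_1$, else add a $\bar1$}\\[2pt]
0<i<n&\bar x_i+(x_{i+1}-\bar x_{i+1})_+
 &\text{$i+1\mapsto i$ if $x_{i+1}>\bar x_{i+1}$, else
        $\bar i\mapsto\ol{i+1}$}\\[2pt]
i=n\ (C_n)&\bar x_n&\bar n\mapsto n\\[2pt]
i=n\ (B_n)&2\bar x_n+x_\circ
 &\text{$\circ\mapsto n$ if $x_\circ=1$, else $\bar n\mapsto\circ$}
\end{array}
\]
One obtains $\vphi_i$ from $\veps_i$ by exchanging every $x_j$ with $\bar x_j$.
The energy functions $H$ and $h$ are again normalized by
$H(1^l\ot\bar1^k)=h(1^l\ot1^k)=0$.

We put a hat on the objects of Section~\ref{sec:bd} for type $A^{(2)}_{2n+1}$,
and lower their letters and colors by one. The letters are then
$0<1<\cdots<\bar1<\bar0$, and $\sigma$, $P$, $D$ refer to the pair $0,\bar0$.
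The classical operators $\hat e_0,\dots,\hat e_n$ are given by the second line
of the table (now including $i=0$) and the third line. The affine operator is
$\hat e_{-1}=\sigma\hat e_0\sigma$.

Define an injection $\Omega:B_l\to\hat B_{2l}$ by the letter counts
\[
y_0=\bar y_0=x_\emptyset,\qquad y_i=2x_i+\delta_{in}x_\circ,\qquad
\bar y_i=2\bar x_i+\delta_{in}x_\circ\qquad(1\le i\le n),
\]
and let it act on both factors of a tensor product. The row $\Omega a$ is the
tableau denoted by $\mathbb{T}(\omega(a))$ in \cite{HKOT2}.

\begin{lemma}\label{lem:omega}
On $B_l\ot B_k$ we have $\Omega\iota=\hat\iota\,\Omega$ and
$h=\hat h\circ\Omega$.
\end{lemma}

\begin{proof}
Put $E_0=\hat e_{-1}\hat e_0$ and $E_i=\hat e_i^{\,\gamma_i}$ for $i\ge1$,
where $\gamma_i=2$ except that $\gamma_n=1$ for $D^{(2)}_{n+1}$. For a single
row $a$ the table gives
\[
\hat\veps_{-1}(\Omega a)=\hat\veps_0(\Omega a)=\veps_0(a),\qquad
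\hat\veps_i(\Omega a)=\gamma_i\,\veps_i(a)\quad(i\ge1),
\]
and likewise for $\vphi$. It also gives $\Omega\et{i}a=E_i\Omega a$. This is
immediate for $i=n$. For $i<n$ we have
$y_{i+1}-\bar y_{i+1}=2(x_{i+1}-\bar x_{i+1})$, and the first factor of $E_i$
lowers this difference by one, so both factors follow the same alternative as
$\et{i}$. For instance, $E_0$ turns $1,1$ into $0,\bar0$ if $x_1>\bar x_1$, and
turns $\bar0,0$ into $\bar1,\bar1$ otherwise.

Let $b=b_1\ot b_2$. We claim that every factor of $E_i$ acts on the side on
which $\et{i}$ acts in $b$. For the factor applied first, this follows from the
formulas above. If $\gamma_i=2$, the number
$\hat\vphi_i(\Omega b_1)-\hat\veps_i(\Omega b_2)$ is even and the first factor
raises it by one, so the second factor acts on the same side. For $i=0$ it is
enough to note that $\hat e_0$ changes neither
$\hat\veps_{-1}=y_0+(y_1-\bar y_1)_+$ nor
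$\hat\vphi_{-1}=\bar y_0+(\bar y_1-y_1)_+$. This proves the claim, and with it
$\Omega\et{i}b=E_i\Omega b$.

Both $\Omega\iota$ and $\hat\iota\,\Omega$ therefore carry $\et{i}$ to the
injective partial map $E_i$. They agree at $1^l\ot1^k$ by weight, hence
everywhere by connectedness. The claim, applied to $b$ and to $\iota(b)$, now
shows that $\hat h\circ\Omega$ satisfies \eqref{eq:H}, since $\hat e_{-1}$ is
the only factor of any $E_i$ that can change $\hat h$. So $\hat h\circ\Omega$
is an energy function. It vanishes at $1^l\ot1^k$, because the word
$1^{2l}1^{2k}$ is a row.
\end{proof}

\subsection{\mathversion{bold}Main theorem : $A^{(2)}_{2n}$ and
$D^{(2)}_{n+1}$ cases}

Put $\bar P=\sigma P\sigma$, so that
\[
P(a_1\ot a_2)=a_10\ot\bar0a_2,\qquad \bar P(a_1\ot a_2)=\bar0a_1\ot a_20 .
\]
The product $P\bar P$ adds one $0$ and one $\bar0$ to each factor.

\begin{rules}[\cite{HKOT2}]\label{rule:tw}
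Let $b=b_1\ot b_2\in B_l\ot B_k$. Let $z$ be the smaller of the numbers of
$0$'s in $\Omega b_1$ and $\Omega b_2$, and put $l'=2l-2z$, $k'=2k-2z$. Then
$\Omega b=(P\bar P)^zc$ with $c\in\hat B_{l'}\ot\hat B_{k'}$. One factor of $c$
contains neither $0$ nor $\bar0$, so $c$ is reduced. Compute $m$ and $\rho(c)$
as in Rule~\ref{rule:bd}, using type $C$ insertion. The output is
$(P\bar P)^z\rho(c)$.
\end{rules}

\begin{theorem}\label{th:tw}
For every $b\in B_l\ot B_k$ the output of Rule~\ref{rule:tw} lies in
$\Omega(B_k\ot B_l)$, and
\[
\iota(b)=\Omega^{-1}\bigl((P\bar P)^z\rho(c)\bigr),\qquad
H(b)=\min(l',k')-m .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{pr:high}, $\hat\iota$ commutes with $P$ and $\sigma$, and
hence with $\bar P$. Lemma~\ref{lem:omega} and Theorem~\ref{th:bd} give
\[
\Omega\iota(b)=\hat\iota\,(P\bar P)^zc=(P\bar P)^z\,\hat\iota(c)
=(P\bar P)^z\rho(c).
\]

The map $P$ lowers $\hat h$ by $2$, by Proposition~\ref{pr:energy}. It also
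lowers $D$ by $2$, because it commutes with $\hat\iota$. So $P$ preserves
$\hat h-D=\hat h\circ\sigma$, which means that $\bar P$ preserves $\hat h$.
Therefore
\[
h(b)=\hat h\bigl((P\bar P)^zc\bigr)=\hat h(c)-2z=-m-2z .
\]

It remains to compare the normalizations. The operator $\hat e_0^{\,2l}$ takes
$\Omega(1^l\ot\bar1^k)=1^{2l}\ot\bar1^{2k}$ to $0^{2l}\ot\bar1^{2k}$. The
$\hat e_i$ with $i\ge1$ take this to $0^{2l}\ot1^{2k}$. A power of $\hat e_0$
then leads to the highest element $0^{2l}\ot1^s0^{2k-s}$ with $s=2\min(l,k)$.
Hence $h(1^l\ot\bar1^k)=-s$, and $H(b)=s-m-2z=\min(l',k')-m$.
\end{proof}

\begin{remark}
For $C^{(1)}_n$, the crystal $B_l$ consists of the type $C_n$ rows of lengths
$l,l-2,\dots$. Let $\Omega:B_l\to\hat B_l$ fill a row up with equally many
$0$'s and $\bar0$'s. The formulas of \cite[Section~2.3]{HKOT1} give the
identities for single rows in the proof of Lemma~\ref{lem:omega}, with all
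$\gamma_i=1$. The rest of the argument is unchanged, and yields
$\Omega\iota(b)=(P\bar P)^z\rho(c)$ and $h(b)=-m-2z$. Up to the normalization
of the energy, this is the main theorem of \cite{HKOT1}.
\end{remark}

\subsection{Example}

\begin{example}
In type $A^{(2)}_4$ take $b=\emptyset\ot1\in B_2\ot B_1$, where $\emptyset$ is
the empty row. Then $z=0$ and $c=\bar0\bar000\ot11$. The two insertions give a
tableau with $m=2$, and the four inverse insertions are
\[
[\bar0][\bar0][01][01]\to[\bar0][1\bar1][01]\,1\to[1\bar0][0\bar1]\,11
\to[1][1\bar1]\,\bar111\to[1][1]\,\bar1\bar111 .
\]
Thus $\iota(b)=1\ot\bar11$ and $H(b)=0$.
\end{example}

\end{document}
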